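\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\gin}{\mathrm{gin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
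\newcommand{\metaVP}{\mathsf{metaVP}}
\newcommand{\metaVQP}{\mathsf{metaVQP}}
\newcommand{\calC}{\mathcal{C}}

\title{Algebraic metacomplexity and moving frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Berg, Dutta, Gesmundo, Ikenmeyer and Lysikov showed that isotypic projections of metapolynomials have quasipolynomial cost. They deduced that, at this cost, algebraic lower bound proofs can be replaced by highest weight vectors. We make the replacement at polynomial cost, for every hard polynomial that is not a power of a quadratic form. In particular, algebraic natural proofs in the standard, polynomial size sense can be taken to be highest weight vectors.
For the projections themselves, on degree $\delta$ metapolynomials of degree $d$ forms in $k$ variables, we lower the exponent of $\delta d$ from $2k^3$ and $2k^4$ to $k^2-1$, and to $k-1$ for weight spaces. These exponents have optimal order if the permanent is exponentially hard, and polynomial cost would imply $\VP=\VNP$. The main proof therefore avoids projections. It uses a moving frame for the Borel group, obtained from the generic initial space of the partial derivatives of the hard polynomial.
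\end{abstract}

{\small\textbf{2020 Math.~Subj.~Class.:} 68Q15, 68Q17, 13A50, 13P10}

\section{Introduction}\label{sec:intro}

A typical lower bound in algebraic complexity exhibits an equation that holds for the coefficients of all easy polynomials and fails for a given hard one. Such an equation is a \emph{metapolynomial}. Algebraic metacomplexity asks how large its circuits have to be, and equations with polynomial size circuits are the algebraic natural proofs of \cite{GKSS17,FSV18}. When the easy polynomials are closed under changes of coordinates, the equation can be replaced by a highest weight vector \cite{Gro15}. This is the form in which geometric complexity theory searches for lower bounds, so one wants to know what the replacement costs.

Van den Berg, Dutta, Gesmundo, Ikenmeyer and Lysikov \cite{BDGIL25} gave a quasipolynomial upper bound by constructing circuits for isotypic projections. We prove that the cost of the replacement is polynomial, outside one explicit family of hard polynomials. We also improve all four bounds of their main theorem, and show that the projections cannot have polynomial cost unless $\VP=\VNP$.

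\paragraph{Metapolynomials}
Let $k,d\geq2$ and $\delta\geq 1$. Put $W=\bbC[x_1,\dots,x_k]_d$ and $N=\dim W=\binom{k+d-1}{d}$. A metapolynomial of \emph{format} $(\delta,d,k)$ is a homogeneous polynomial function $\Delta\colon W\to\bbC$ of degree $\delta$. Its $N$ variables, the \emph{metavariables}, are the coefficients of $h\in W$. As usual for natural proofs, efficiency is measured against $N$. For a $k\times k$ matrix $A$ we write $(h\circ A)(x)=h(Ax)$.

\paragraph{Algebraic circuits}
We use the model of \cite{BDGIL25}. Input gates carry affine linear forms, sum and product gates have two inputs, edges carry scalars, and the size is the number of gates. The least size of a circuit for $\Delta$ is $\cc(\Delta)$. Affine substitutions and scalar factors do not increase it.

\paragraph{Representation theory}
The group $\GL_k$ acts on metapolynomials by $(g\Delta)(h)=\Delta(h\circ g)$, and $\cc(g\Delta)=\cc(\Delta)$. Let $B\subset\GL_k$ be the group of upper triangular matrices. For $b\in B$ and $\mu\in\bbZ^k$ put $b^\mu=\prod_i b_{ii}^{\mu_i}$. A metapolynomial $H$ has \emph{weight} $\mu$ if $bH=b^\mu H$ for all diagonal $b$. It is a \emph{highest weight vector} (HWV) if this holds for all $b\in B$.

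The space of metapolynomials of format $(\delta,d,k)$ is a direct sum $\bigoplus_\lambda V_\lambda\otimes M_\lambda$. Here $\lambda$ runs over the partitions of $\delta d$ with at most $k$ parts, $V_\lambda$ is irreducible, and $\GL_k$ acts trivially on $M_\lambda$. The summands are the \emph{$\lambda$-isotypic components}. The Gelfand--Tsetlin basis splits $V_\lambda$ into lines $V_T$, indexed by the semistandard tableaux $T$ of shape $\lambda$, and $V_T\otimes M_\lambda$ is the \emph{$T$-isotypic space}. One of these is the space of HWVs of weight $\lambda$. All projections are taken with respect to these decompositions, or to the decomposition into weight spaces.

Let $\langle\Delta\rangle$ be the linear span of the orbit of $\Delta$, and let $I_\Delta$ be the ideal that it generates. If $\Delta$ vanishes on a $\GL_k$-invariant set, then so does every element of $I_\Delta$.

\begin{theorem}[Main theorem]\label{thm:main}
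Let $\Delta$ have format $(\delta,d,k)$ and a circuit of size $s$, and let $f\in W$ satisfy $\Delta(f)\neq0$. There are $g\in\GL_k$ and a highest weight vector $H\in I_\Delta$ of degree at most $\delta dk^3$ such that $H(f\circ g)\neq0$ and the following holds.
\begin{enumerate}
\item If $f$ is not a power of a quadratic form, then $\cc(H)=O(sN+dN^2)$.
\item If $f$ is a power of a quadratic form of rank $r$, then $\cc(H)=O(4^r(sN+dN^2))$.
\end{enumerate}
\end{theorem}

The implied constants are absolute. The previous bound for a separating HWV was $O(s(k+1)^{2k^2}(\delta d)^{2k^3})$, with no increase in the degree \cite[Thm.~1.1]{BDGIL25}. We do not know whether the factor $4^r$ in the second case can be removed. That case does not occur in superpolynomial lower bounds for circuits, branching programs or formulas, where powers of quadratic forms are easy.

The next theorem keeps the degree fixed.

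\begin{theorem}[Upper bounds for projections]\label{thm:upper}
Let $\Delta\neq0$ have format $(\delta,d,k)$ and a circuit of size $s$.
\begin{enumerate}
\item Its projection onto any weight space has complexity at most
\[(s+1)\tbinom{\delta d+k-1}{k-1}\leq(s+1)(\delta d+1)^{k-1}.\]
\item Its projection onto any $\lambda$-isotypic component, highest weight space or $T$-isotypic space has complexity at most
\[(s+1)\tbinom{\delta d+k^2-1}{k^2-1}\leq(s+1)(\delta d+1)^{k^2-1}.\]
\item Some nonzero HWV in $\langle\Delta\rangle$ has complexity at most $(s+1)(k(\delta d)^2+1)$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} compares the first two parts with \cite[Thm.~1.1]{BDGIL25}. Its last column comes from the following reduction from the $n\times n$ permanent $\per_n$.

\begin{theorem}[Lower bounds for projections]\label{thm:lower}
Let $d\geq3$, $k\geq9$, $\kappa=\lfloor(k-1)/4\rfloor$ and $1\leq n\leq\binom{\kappa+\lfloor d/2\rfloor-1}{\lfloor d/2\rfloor}$. Fix one of the four kinds of projection. Put $t=2\kappa$ for weight spaces and $t=\kappa^2$ for the other three kinds. There are a metapolynomial $\Delta$ of some format $(\delta,d,k)$ and a projection $\Pi$ of this kind with
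\[
\delta\leq dk^3n\,2^{\lceil n/t\rceil},\qquad \cc(\Delta)=O(dN^2),\qquad \cc(\Pi\Delta)\geq\frac{\cc(\per_n)}{\delta}-1 .
\]
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l||c|c|c}
Projection & \cite{BDGIL25} & Theorem~\ref{thm:upper} & if $\cc(\per_n)=2^{\Omega(n)}$\\\hline
weight space & $2k^3$ & $k-1$ & $\Omega(k)$\\
$\lambda$-isotypic component & $2k^3$ & $k^2-1$ & $\Omega(k^2)$\\
highest weight space & $2k^3$ & $k^2-1$ & $\Omega(k^2)$\\
$T$-isotypic space & $2k^4$ & $k^2-1$ & $\Omega(k^2)$
\end{tabular}
\caption{The exponent of $\delta d$ in the cost of a projection.}\label{tab}
\end{table}

\paragraph{Organization of the paper}
Section~\ref{sec:context} discusses earlier work and draws consequences for natural proofs and for Open Question~2 of \cite{GKSS17}. Section~\ref{sec:outline} describes the plan for Theorem~\ref{thm:main}. Section~\ref{sec:gin} supplies its geometric input and Section~\ref{sec:frames} proves its first part. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Section~\ref{sec:projectors}. Powers of quadratic forms are treated in Appendix~\ref{app}.

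\section{Context and consequences}\label{sec:context}

\subsection{Earlier work}

The closest work is \cite{BDGIL25}. There the projectors are written as polynomials in Casimir elements and implemented through the Poincar\'e--Birkhoff--Witt theorem. The first two parts of Theorem~\ref{thm:upper} use ordinary interpolation over the group instead. The binomial coefficient in part~2 is the dimension of the Schur algebra \cite{Gre80}.

Part~3 uses the isolation lemma of Klivans and Spielman \cite{KS01}. For determinantal and Pfaffian ideals, Andrews and Forbes \cite{AF22} degenerated an arbitrary member of the ideal to an extremal one, and Dey and Guo \cite{DG26} made this exact by isolation. Part~3 applies their idea to the weights of $\langle\Delta\rangle$. The HWV that it produces may vanish on the whole orbit of $f$, so it does not give Theorem~\ref{thm:main}.

The principle behind Theorem~\ref{thm:main} is classical: a function becomes invariant if its argument is first put into a normal form. This is Cartan's method of moving frames \cite{FO99,HK07}, and for binary forms it starts with the Tschirnhaus transformation. Our contribution is a frame of polynomial degree and size that is nondegenerate on a prescribed orbit, however singular $f$ is.

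Particular HWVs and invariants are known to be hard to compute \cite{BDI21,GIM20}. Theorem~\ref{thm:lower} concerns the increase in complexity caused by a projection.

\subsection{Algebraic natural proofs}

Let $c$ be a complexity measure that is invariant under linear changes of coordinates, and let $\calC$ be the class of p-families on which it is polynomially bounded. Consider sequences $(\Delta_n)$ of formats $(\delta(n),n,k(n))$. Such a sequence lies in $I(\calC)$ if, for each polynomially bounded $p$ and all large $n$, $\Delta_n$ vanishes on the forms $h$ with $c(h)\leq p(n)$. It lies in $\metaVP$ if $k(n)$ is polynomially bounded in $n$, while $\delta(n)$ and $\cc(\Delta_n)$ are polynomially bounded in $N$. An \emph{algebraic natural proof} against $\calC$ is a sequence in $I(\calC)\cap\metaVP$ with infinitely many nonzero terms.

To make natural proofs isotypic, \cite[Thm.~2.4]{BDGIL25} enlarges $\metaVP$ to its quasipolynomial version $\metaVQP$. This relaxation is not needed.

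\begin{theorem}[Natural proofs by highest weight vectors]\label{thm:natural}
Let $(\Delta_n)$ be an algebraic natural proof against $\calC$.
\begin{enumerate}
\item There is an algebraic natural proof against $\calC$, of the same formats, that consists of HWVs.
\item Suppose that $c(q^{d/2})\leq(k+d)^{O(1)}$ for all even $d$ and all quadratic forms $q$ in $k$ variables. Let $f_n\in\bbC[x_1,\dots,x_{k(n)}]_n$ be arbitrary. There are HWVs $(H_n)\in I(\calC)\cap\metaVP$ and $g_n\in\GL_{k(n)}$ such that, for all large $n$, $\Delta_n(f_n)\neq0$ implies $H_n(f_n\circ g_n)\neq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Any sequence with $H_n\in I_{\Delta_n}$ lies in $I(\calC)$. So part~1 follows from Theorem~\ref{thm:upper}(3). In part~2, $\Delta_n$ vanishes on all powers of quadratic forms once $n$ is large. For these $n$ apply Theorem~\ref{thm:main}(1) whenever $\Delta_n(f_n)\neq0$. In all other cases take $H_n=0$.
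\end{proof}

The hypothesis of part~2 holds for the measures defining $\mathsf{VF}$, $\mathsf{VBP}$, $\VP$ and $\VNP$.

\subsection{The cost of projections}

\begin{corollary}\label{cor:hard}
The following statements hold for each of the four kinds of projection, where $\epsilon>0$ is a constant.
\begin{enumerate}
\item If $\VP\neq\VNP$, then $\cc(\Pi\Delta)$ is not bounded by a polynomial in $\cc(\Delta)$, $\delta$ and $N$, even for $d=3$.
\item If $\cc(\per_n)\geq2^{n^\epsilon}$ infinitely often, then $\metaVP$ is not closed under these projections.
\item Suppose that $\cc(\per_n)\geq2^{\epsilon n}$ infinitely often. Fix $k\geq9$ and let $t$ be as in Theorem~\ref{thm:lower}. Any bound $\cc(\Pi\Delta)\leq(N\cc(\Delta))^C(\delta d)^\eta$, with $C,\eta\geq 0$ depending only on $k$, has $\eta\geq\epsilon t-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
We apply Theorem~\ref{thm:lower}. For part~1 take $d=3$ and $k=4n+1$. Then $\cc(\Delta)$, $\delta$ and $N$ are polynomial in $n$, and the permanent is $\VNP$-complete \cite{Val79}.

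For part~2 fix an integer $\gamma\geq2/\epsilon$, and take $n=d^\gamma$ and $k=4n+1$. The resulting sequence is in $\metaVP$, and $N=2^{O(d\log d)}$. Since $\cc(\per_n)$ is nondecreasing, $\cc(\per_{d^\gamma})\geq2^{(d-1)^2}$ for infinitely many $d$.

For part~3 take $d=2n$. Then $N$ and $\cc(\Delta)$ are polynomial in $n$, so the assumed bound gives $\cc(\per_n)\leq n^{O(1)}2^{(\eta+1)n/t}$.
\end{proof}

Proofs of $\VP\neq\VNP$ have recently been announced \cite{Ant26,Ope26}. Granting them, part~1 is unconditional. None of our proofs uses them.

\subsection{Complexity inside an irreducible representation}

Open Question~2 of \cite{GKSS17} asks for the easiest elements of an irreducible representation of metapolynomials. By \cite[Cor.~1.2]{BDGIL25}, all nonzero elements have the same complexity up to a factor $O(k^{2k^2}(\delta d)^{2k^4+k^2})$. We determine both extremes up to polynomial factors.

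\begin{corollary}\label{cor:irrep}
Let $V$ be an irreducible representation consisting of metapolynomials of format $(\delta,d,k)$, and let $s$ be the least complexity of a nonzero element of $V$.
\begin{enumerate}
\item The HWVs of $V$ have complexity at most $(s+1)k\delta d$.
\item $\displaystyle\frac{\dim V}{N+1}\leq\max_{\Gamma\in V}\cc(\Gamma)\leq(s+1)\dim V\leq(s+1)(\delta d+1)^{\binom k2}$.
\end{enumerate}
For every fixed $k,d\geq2$, the exponent $\binom k2$ is optimal.
\end{corollary}

The proof is in Section~\ref{sec:upper} and needs no hardness assumption.

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

For a $k\times k$ matrix $A$ of metapolynomials, put
\[
\Delta_A(h)=\Delta(h\circ A(h)).
\]
Thus $\Delta$ is evaluated in coordinates that depend on its input. Every such $\Delta_A$ lies in $I_\Delta$. It is a HWV as soon as $A$ undoes the action of $B$ up to a scalar.

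\begin{definition}
A \emph{frame} of degree $e$ is a $k\times k$ matrix $A$ of homogeneous metapolynomials of degree $e$ such that, for some $\omega\in\bbZ^k$,
\begin{equation}\label{eq:frame}
b\,A(h\circ b)=b^\omega A(h)\qquad\text{for all }b\in B,\ h\in W.
\end{equation}
\end{definition}

We need a frame that does not degenerate on the orbit of $f$. Its unitriangular part will come from Gaussian elimination on $k$ coefficients of the partial derivatives of $h$. Its diagonal part will be a monomial expression in the pivots and one classical cubic HWV.

The choice of these $k$ coefficients depends on $f$. The Hessian matrix is not a suitable choice. It can be singular on the whole orbit, and its pivots determine the diagonal part only up to $k-1$ signs. We use the generic leading monomials of the partial derivatives of $f$. Bertini's theorem shows that no root extraction is then needed, except for powers of quadratic forms. Galligo's theorem shows that the minors involved are HWVs, and it also keeps the degree of the frame below $k^3$.

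\section{Generic initial spaces of partial derivatives}\label{sec:gin}

In this section $d\geq3$. Let $e_1,\dots,e_k$ be the standard basis vectors. Write $J(f)$ for the span of $\partial_1f,\dots,\partial_kf$, so that $J(f\circ g)=J(f)\circ g$ for $g\in\GL_k$. The form $f$ is \emph{concise} if $\dim J(f)=k$.

We order the monomials of a given degree reverse lexicographically, with $x_1>\dots>x_k$. If $x_k$ divides the leading monomial of a form, then it divides the form. For a space $J$ of forms of one degree, $\ini(J)$ is the set of leading monomials of its nonzero elements. It has $\dim J$ elements. A set $S$ of monomials is \emph{strongly stable} if $x_im/x_j\in S$ whenever $m\in S$, $x_j\mid m$ and $i<j$. We use two standard theorems over $\bbC$.

\begin{theorem}[Galligo, see {\cite[Thms.~15.18, 15.20, 15.23]{Eis95}}]\label{thm:galligo}
The set $\ini(J\circ g)$ is constant for $g$ in a dense open subset of $\GL_k$. Its value $\gin(J)$ there is strongly stable.
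\end{theorem}

\begin{theorem}[Bertini, see {\cite[Thm.~6.3]{Jou83}}]\label{thm:bertini}
Let $\phi_1,\dots,\phi_k$ be forms of the same degree without a common factor. If the image of the rational map $(\phi_1:\dots:\phi_k)$ has dimension at least $2$, then a general linear combination of the $\phi_i$ is an irreducible polynomial.
\end{theorem}

\subsection{Recognizing powers of quadratic forms}

Write $h(1,z,0,\dots,0)=\sum_i\binom di a_iz^i$ and put
\[
K(h)=a_0^2a_3-3a_0a_1a_2+2a_1^3 .
\]
This is the leading coefficient of a classical covariant of binary forms. It depends only on the restriction of $h$ to $x_1,x_2$. The raising operator for these variables acts as $a_0\partial_{a_1}+2a_1\partial_{a_2}+3a_2\partial_{a_3}+\cdots$ and annihilates $K$. Hence $K$ is a HWV of weight $(3d-3)e_1+3e_2$.

\begin{lemma}\label{lem:K}
The metapolynomial $K$ vanishes on powers of quadratic forms. If $K(f\circ g)=0$ for all $g\in\GL_k$, then $f$ is a power of a quadratic or a linear form.
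\end{lemma}
\begin{proof}
If $a_0\neq0$, the binomial series shows that the coefficient of $z^3$ in $(h(1,z,0,\dots,0)/a_0)^{2/d}$ is
\[
\frac{(d-1)(d-2)}{3}\cdot\frac{K(h)}{a_0^3}.
\]
This proves the first claim when $a_0\neq0$, and by continuity in general.

For the second claim let $f\neq0$, and let $q$ be a holomorphic branch of $f^{2/d}$ on a ball where $f$ has no zero. Let $v$ be in the ball and let $w$ be independent of $v$. Apply the formula to $f\circ g$, where $g$ has first columns $v,w$. It gives $\partial_w^3q(v)=0$. By polarization all third derivatives of $q$ vanish, so $q$ is a polynomial. Since $q^d=f^2$, it is a quadratic form. For even $d$ we get $f=\pm q^{d/2}$, and the sign can be absorbed into $q$. For odd $d$, unique factorization makes $q$ a square, so $f$ is a power of a linear form.
\end{proof}

The next lemma finds a common factor from the shape of a generic initial space. General results of this type are due to Fl{\o}ystad \cite{Flo99}. We give a direct argument for our case.

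\begin{lemma}\label{lem:quadric}
Let $k\geq3$ and let $f\in W$ be concise. If $\gin(J(f))$ contains a monomial divisible by $x_k$, then $f$ is a power of a quadratic form.
\end{lemma}
\begin{proof}
By strong stability, $\gin(J(f))$ contains the $k$ monomials $x_1^{d-2}x_i$, and so consists of them. Their coefficients in the partial derivatives of $f\circ g$ form, up to scaling a row, the Hessian matrix of $f\circ g$ at $e_1$. This matrix is therefore invertible for general $g$. It follows that the gradient map $\bbC^k\to\bbC^k$ of $f$ is dominant.

Write $f=\prod_ip_i^{n_i}$ with pairwise nonproportional irreducible $p_i$. The greatest common divisor of the partial derivatives is $\gamma=\prod_ip_i^{n_i-1}$. Indeed, a common divisor divides $f$ by Euler's identity, and $p_i^{n_i}$ does not divide $\partial_jf$ when $\partial_jp_i\neq0$. Put $\phi_v=\partial_vf/\gamma$ for $v\in\bbC^k$. These forms define a dominant rational map to $\bbP^{k-1}$. Since $k-1\geq2$, a general $\phi_v$ is irreducible by Theorem~\ref{thm:bertini}.

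For general $g$, some nonzero element of $J(f)\circ g$ has a leading monomial divisible by $x_k$, and so is divisible by $x_k$. Hence a general linear form $\ell$ divides some $\phi_v$ with $v\neq0$. The closed set
\[
\{([\ell],[v])\in\bbP^{k-1}\times\bbP^{k-1}:\ell\text{ divides }\phi_v\}
\]
thus has dimension at least $k-1$. Its fibres over the second factor are finite, because $\phi_v\neq0$ by conciseness. So it maps onto the second factor, and every $\phi_v$ has a linear factor.

A general $\phi_v$ is irreducible, so it is linear. Therefore $\prod_ip_i=f/\gamma$ has degree $2$. It is not a product of two linear forms, because $f$ is concise and $k\geq3$. Hence $f$ is a power of one irreducible quadratic form.
\end{proof}

\subsection{A chain of strongly stable sets}

Given monomials $m_1,\dots,m_k$ of degree $d-1$, let $M(h)$ be the $k\times k$ matrix whose $(j,i)$ entry is the coefficient of $m_j$ in $\partial_ih$. Let $D_i(h)$ be its leading principal $i\times i$ minor.

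\begin{theorem}\label{thm:chain}
Let $f\in W$ be concise and not a power of a quadratic form. There are $g\in\GL_k$ and distinct monomials $m_1,\dots,m_k$ of degree $d-1$ such that
\begin{enumerate}
\item each set $S_i=\{m_1,\dots,m_i\}$ is strongly stable;
\item $m_1=x_1^{d-1}$, $m_2=x_1^{d-2}x_2$, and $m_i$ involves only $x_1,\dots,x_{i-1}$ for $i\geq3$;
\item none of $K,D_1,\dots,D_k$ vanishes at $f\circ g$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $f_i=(f\circ g)(x_1,\dots,x_i,0,\dots,0)$, regarded as a form in $i$ variables, and $S_i=\ini(J(f_i))$. These sets are determined by the ranks of finitely many matrices with entries polynomial in $g$. So they are constant on a dense open set $O\subseteq\GL_k$. As $k\geq 2$, the concise form $f$ is not a power of a linear form. By Lemma~\ref{lem:K} we can fix $g\in O$ with $K(f\circ g)\neq0$ and $f_1\neq0$.

The set of $a\in\GL_i$ with $g\,\diag(a,I)\in O$ is open and contains the identity. Hence $S_i=\gin(J(f_i))$, which is strongly stable. For $i\geq2$ we have $K(f_i)\neq0$, so $f_i$ is not a power of a quadratic form.

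We have $|S_k|=k$, and we descend on $i$. Suppose that $|S_i|=i\geq3$. By Lemma~\ref{lem:quadric}, no monomial in $S_i$ involves $x_i$. Setting $x_i=0$ therefore preserves the leading monomial of every nonzero element of $J(f_i)$, and in particular is injective on $J(f_i)$. It maps the span of $\partial_1f_i,\dots,\partial_{i-1}f_i$ onto $J(f_{i-1})$. Thus $|S_{i-1}|=i-1$ and $S_{i-1}\subset S_i$. Let $m_i$ be the element of $S_i\setminus S_{i-1}$.

We arrive at $|S_2|=2$. Strong stability gives $S_2=\{x_1^{d-1},x_1^{d-2}x_2\}$, and $S_1=\{x_1^{d-1}\}$ since $f_1\neq0$. Finally, a nonzero element of $J(f_i)$ has a nonzero coefficient at some monomial of $S_i$. As $\partial_1f_i,\dots,\partial_if_i$ are independent, this says that $D_i(f\circ g)\neq0$.
\end{proof}

\section{Efficient construction of highest weight vectors}\label{sec:frames}

\subsection{Construction of frames}

A rational function $\phi$ on $W$ is a \emph{semi-invariant} of weight $\mu$ if $\phi(h\circ b)=b^\mu\phi(h)$ for all $b\in B$. In formulas for weights we identify a monomial with its exponent vector.

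\begin{theorem}\label{thm:frame}
Let $f\in W$ be concise and not a power of a quadratic form. There are $g\in\GL_k$ and a frame $A$ of degree less than $k^3$ such that $A(f\circ g)$ is invertible. All entries of $A$ are computed together by $O(k^6)$ gates.
\end{theorem}
\begin{proof}
The hypothesis forces $d\geq3$. Take $g$ and $m_1,\dots,m_k$ from Theorem~\ref{thm:chain}.

\emph{Step 1: the minors are HWVs.} Let $b\in B$. It replaces $x_i$ by $\sum_{l\geq i}b_{il}x_l$. So a monomial $m$ can occur in $m'\circ b$ only if $m'$ arises from $m$ by lowering indices, and its coefficient in $m\circ b$ is $b^m$. Since $S_j$ is strongly stable, the coefficient of $m_j$ in $p\circ b$ depends only on the coefficients of $m_1,\dots,m_j$ in $p$, for every form $p$ of degree $d-1$. Together with $\partial_i(h\circ b)=\sum_lb_{li}(\partial_lh)\circ b$, this gives
\begin{equation}\label{eq:M}
M(h\circ b)=L(b)\,M(h)\,b,
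\end{equation}
where $L(b)$ is lower triangular with diagonal entries $b^{m_1},\dots,b^{m_k}$. Hence $D_i$ is a HWV of degree $i$ and weight $\sum_{j\leq i}(m_j+e_j)$.

\emph{Step 2: the unitriangular part.} Where no $D_i$ vanishes, there is a unique upper unitriangular matrix $u(h)$ such that $M(h)u(h)$ is lower triangular. Indeed, for $i\geq 2$ its $i$-th column solves a linear system with determinant $D_{i-1}$. By Cramer's rule, $D_{i-1}$ times this column has entries that are zero or, up to sign, minors of $M(h)$ of size $i-1$.

Let $\bar b$ be the diagonal part of $b$. The matrix $b^{-1}u(h)\bar b$ is upper unitriangular. By \eqref{eq:M}, multiplying it on the left by $M(h\circ b)$ gives $L(b)M(h)u(h)\bar b$, which is lower triangular. Uniqueness yields
\begin{equation}\label{eq:u}
b\,u(h\circ b)=u(h)\,\bar b .
\end{equation}

\emph{Step 3: the diagonal part.} Put
\[
\rho_2=\frac{D_1D_2}{K},\qquad \rho_i=\frac{D_1D_{i-1}}{D_i}\quad(3\leq i\leq k).
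\]
These are semi-invariants of degree $0$, with weights $e_1-e_2$ and $de_1-m_i-e_i$. Define
\[
\tau_1=1,\qquad\tau_2=\rho_2,\qquad\tau_i=\frac{\rho_i}{m_i(\tau_1,\dots,\tau_{i-1})}\quad(3\leq i\leq k),
\]
which is possible by Theorem~\ref{thm:chain}(2). By induction, $\tau_i$ is a semi-invariant of weight $e_1-e_i$, because the denominator has weight $(d-1)e_1-m_i$. With \eqref{eq:u}, the matrix $U=u\cdot\diag(\tau_1,\dots,\tau_k)$ therefore satisfies
\begin{equation}\label{eq:U}
b\,U(h\circ b)=b_{11}U(h).
\end{equation}

\emph{Step 4: the degree.} We claim that for $i\geq2$, $\tau_i$ is a product of at most $2i-3$ factors $\rho_j^{\pm1}$ with $j\leq i$. This is clear for $i=2$. For $i\geq3$ write $m_i=x_1^{d-1-\nu}x_{j_1}\cdots x_{j_\nu}$, with $2\leq j_a\leq i-1$ and repetitions allowed. Lowering one index by one at a time leads from $m_i$ to $x_1^{d-1}$ through distinct elements of $S_i$. Hence
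\[
\textstyle\sum_a(j_a-1)\leq i-1 .
\]
By induction, the number of factors of $\tau_i$ is at most $1+\sum_a(2j_a-3)$. If $\nu\geq2$, this is at most $1+2(i-1)-2=2i-3$. If $\nu\leq1$, it is at most $2i-4$. This proves the claim.

So $\tau_i=P_i/Q_i$, where $P_i$ and $Q_i$ are products of $O(k)$ factors from $K,D_1,\dots,D_k$. They have the same degree, which is $3$ for $i=2$ and at most $i(2i-3)$ for $i\geq3$. Put
\[
Q=\prod_{i=2}^kQ_iD_{i-1},\qquad A=QU .
\]
The entries of $A$ are homogeneous polynomials of degree
\[
\deg Q\leq\sum_{i=2}^k2i(i-1)=\tfrac23(k^3-k)<k^3 .
\]
Since $Q$ is a HWV, \eqref{eq:U} shows that $A$ is a frame. It is upper triangular, and by Theorem~\ref{thm:chain}(3) its diagonal entries $Q\tau_i$ do not vanish at $f\circ g$.

\emph{Step 5: the circuit.} The entries of $M$ are input gates. We need $O(k^2)$ minors of $M$, and each costs $O(k^4)$ gates without divisions \cite{Ber84}. The first column of $A$ is $Qe_1$. For $i\geq2$, column $i$ is the Cramer numerator of column $i$ of $u$, multiplied by $P_i\prod_{j\geq 2,\,j\neq i}Q_jD_{j-1}$. These products take $O(k^2)$ further gates.
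\end{proof}

\begin{example}
Let $h=a_0x_1^3+3a_1x_1^2x_2+3a_2x_1x_2^2+a_3x_2^3$ and $E=a_0a_2-a_1^2$. After rescaling the columns by constants and removing a common factor $a_0$, the construction gives
\[
A=\begin{pmatrix}K&-a_1E\\0&a_0E\end{pmatrix},\qquad
h\circ A=a_0K^3\,x_1^3+3a_0KE^3\,x_1x_2^2+a_0KE^3\,x_2^3 .
\]
The weights of $a_0,E,K$ are $(3,0),(4,2),(6,3)$. All coefficients of $h\circ A$ are thus HWVs of the same weight $(21,9)$, and any homogeneous polynomial in them is again a HWV.
\end{example}

\subsection{Substitution into a circuit}

\begin{lemma}\label{lem:subst}
Let $\Delta$ have format $(\delta,d,k)$ and a circuit of size $s$. Let $A$ be a $k\times k$ matrix of homogeneous metapolynomials of degree $e$. Then $\Delta_A$ lies in $I_\Delta$ and has format $(\delta(1+de),d,k)$. Given the entries of $A$, it is computed by $O(sN+dN^2)$ further gates. If $A$ is a frame, then $\Delta_A$ is a HWV.
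\end{lemma}
\begin{proof}
For a matrix $X$ of variables, expand $\Delta(h\circ X)=\sum_\alpha X^\alpha\Delta^{(\alpha)}(h)$. For every invertible value of $X$ this sum lies in $\langle\Delta\rangle$, so each $\Delta^{(\alpha)}$ does. Substituting $X=A$ gives the first two claims.

Fix $v_1,\dots,v_N\in\bbC^k$ such that the evaluations at these points form a basis of $W^*$. The vector $A(h)v_j$ costs $O(k^2)=O(N)$ gates, and evaluating $h$ at it costs $O(dN)$ gates. So all values $(h\circ A(h))(v_j)$ cost $O(dN^2)$ gates. Each input gate of the circuit for $\Delta$, evaluated at $h\circ A(h)$, is an affine linear function of these values and costs $O(N)$ gates.

If \eqref{eq:frame} holds, then $\Delta_A(h\circ b)=\Delta(h\circ(bA(h\circ b)))=b^{\delta d\omega}\Delta_A(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Since $\Delta(f)\neq0$, we have $r:=\dim J(f)\geq1$. Choose $g\in\GL_k$ whose last $k-r$ columns span the kernel of $v\mapsto\partial_vf$. Then $f\circ g$ is a concise form in $x_1,\dots,x_r$.

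If $r=1$, let $A'$ be the $1\times1$ matrix $(1)$. If $r\geq2$, apply Theorem~\ref{thm:frame} in $r$ variables, and absorb the resulting change of these variables into $g$. In both cases $A'$ is a frame in $r$ variables and $C=A'(f\circ g)$ is invertible. Let $h|_r$ denote the restriction of $h$ to $x_1,\dots,x_r$, and put
\[
A(h)=\begin{pmatrix}A'(h|_r)\,C^{-1}&0\\0&0\end{pmatrix}g^{-1}.
\]
If $b\in B$ has leading $r\times r$ block $b'$, then $(h\circ b)|_r=h|_r\circ b'$. Hence $A$ is a frame of degree less than $k^3$. Moreover $(f\circ g)\circ A(f\circ g)=f$.

By Lemma~\ref{lem:subst}, $H=\Delta_A$ is a HWV in $I_\Delta$ of degree at most $\delta dk^3$, and $H(f\circ g)=\Delta(f)\neq0$. If $r=1$, the matrix $A$ is constant. Otherwise $d\geq3$, so $N\geq k^3/6$ and $A$ costs $O(k^6)=O(N^2)$ gates. Thus $\cc(H)=O(sN+dN^2)$.
\end{proof}

\section{Complexity of projectors}\label{sec:projectors}

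Let $\He(h)$ be the Hessian matrix of $h$ at $e_1$, and let $E_i(h)$ be its leading principal $i\times i$ minor. If $p\in\GL_k$ satisfies $pe_1=p_{11}e_1$, the chain rule gives
\begin{equation}\label{eq:He}
\He(h\circ p)=p_{11}^{d-2}\,p^{\mathsf T}\,\He(h)\,p .
\end{equation}
So $E_i$ is a HWV of degree $i$ and weight $i(d-2)e_1+2(e_1+\dots+e_i)$. It does not vanish at $x_1^{d-2}(x_1^2+\dots+x_k^2)$.

\subsection{Upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $D=\delta d$. A linear combination of $R$ translates $g\Delta$ has complexity at most $R(s+1)$, so it suffices to count translates.

1. Distinct characters are linearly independent. Hence the operators by which diagonal matrices act have the same linear span as the weight projections. There are at most $\binom{D+k-1}{k-1}$ weights. Choose a basis of the span among the diagonal operators, and expand the projection in it.

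2. The operator by which $g$ acts is a homogeneous polynomial of degree $D$ in the $k^2$ entries of $g$. So the span of all these operators has dimension at most $\binom{D+k^2-1}{k^2-1}$. By Wedderburn's theorem, this span is $\bigoplus_\lambda\End(V_\lambda)\otimes\mathrm{id}_{M_\lambda}$, which contains the three kinds of projection. Choose a basis among the group elements.

3. Let $\Lambda\subseteq\{0,\dots,D\}^k$ be the set of weights of $\langle\Delta\rangle$. Draw $w$ uniformly from $\{0,\dots,kD\}^k$. With the other coordinates fixed, $\max_{\mu\in\Lambda}w\cdot\mu$ is a convex piecewise linear function of the real variable $w_i$. Its slopes lie in $\{0,\dots,D\}$, so it has at most $D$ breakpoints. If two maximizers differ in coordinate $i$, then $w_i$ is a breakpoint. The probability of a tie is therefore at most $kD/(kD+1)<1$.

Fix $w$ with a unique maximizer $\lambda$. Since $\Lambda$ is invariant under permutations, we may assume $w_1\geq\dots\geq w_k$. Then $\lambda+e_i-e_j\notin\Lambda$ for $i<j$. The raising operators thus annihilate every vector of weight $\lambda$ in $\langle\Delta\rangle$, so these vectors are HWVs. The translates of $\Delta$ span $\langle\Delta\rangle$, so some $g\Delta$ has a nonzero component $H$ of weight $\lambda$. Now $H$ is the leading coefficient of
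\[
\diag(z^{w_1},\dots,z^{w_k})\,g\,\Delta,
\]
a polynomial in $z$ of degree $w\cdot\lambda\leq kD^2$. Interpolate at $w\cdot\lambda+1$ nonzero values of $z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irrep}]
Let $\Delta\in V$ be nonzero with $\cc(\Delta)=s$, so that $V=\langle\Delta\rangle$. In the last argument we can now take $w=(k-1,\dots,1,0)$. Then $w\cdot\lambda+1\leq k\delta d$, which proves part~1.

The space $V$ has a basis of translates of $\Delta$. Its dimension counts Gelfand--Tsetlin patterns, which have $\binom k2$ free entries in $\{0,\dots,\delta d\}$. This gives the upper bounds in part~2. A circuit of size at most $R$ has one of finitely many shapes and at most $R(N+1)$ scalar parameters. Such circuits can compute all of $V$ only if $R(N+1)\geq\dim V$.

For optimality, fix $k,d$ and let $V$ be generated by the HWV $(E_1\cdots E_k)^a$. Then $\delta=a\binom{k+1}2$ and $s=O(\log a)$ as $a\to\infty$. Consecutive parts of its weight differ by at least $2a$, so Weyl's dimension formula gives $\dim V\geq(2a+1)^{\binom k2}$. By part~2, the largest complexity in $V$ is $\Omega(\delta^{\binom k2})$.
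\end{proof}

\subsection{The permanent as a coefficient}

The permanent is a coefficient of a product of linear forms. The next lemma packs this familiar identity into few variables.

\begin{lemma}\label{lem:per}
Let $n,t\geq1$ and $\ell=n2^{\lceil n/t\rceil}$. Let $y$ be an $n\times n$ matrix of variables and $w=(w_0,\dots,w_t)$. There are a polynomial $G(y,w)$, homogeneous of degree $n$ in $y$ and $\ell$ in $w$, and a monomial $w^\sigma$ whose coefficient in $G$ is $\per_n(y)$. Both have complexity $O(n^2)$.
\end{lemma}
\begin{proof}
Put $\beta=\lceil n/t\rceil$ and write $n=n_1+\dots+n_t$ with $0\leq n_i\leq\beta$. List the monomials $w_i^{2^a}w_0^{2^\beta-2^a}$, for $1\leq i\leq t$ and $0\leq a<n_i$, as $\xi_1,\dots,\xi_n$. Put
\[
G=\prod_{i=1}^n\sum_{j=1}^ny_{ij}\xi_j,\qquad w^\sigma=\xi_1\cdots\xi_n .
\]
For $i\geq1$ we have $\sigma_i=2^{n_i}-1$. Writing this number as a sum of powers of two takes at least $n_i$ terms, with equality only for the binary expansion. So a product of $n$ of the $\xi_j$ equals $w^\sigma$ exactly when each occurs once. Repeated squaring gives the size bound.
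\end{proof}

From now on the parameters are those of Theorem~\ref{thm:lower}. Choose distinct monomials $\alpha_1,\dots,\alpha_n$ of degree $\lfloor d/2\rfloor$ in $x_2,\dots,x_{\kappa+1}$. Choose distinct monomials $\alpha'_1,\dots,\alpha'_n$ of degree $\lceil d/2\rceil$ in $x_{\kappa+2},\dots,x_{2\kappa+1}$. Let $y_{ij}$ be the metavariable of $\alpha_i\alpha'_j$. These metavariables are distinct, so $n^2\leq N$. All monomials of $\per_n(y)$ have the same weight $\nu=\sum_i(\alpha_i+\alpha'_i)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower} for weight spaces]
Here $t=2\kappa$. Let $w_0,\dots,w_t$ be the metavariables of $x_i^d$ for $t+1$ indices $i\notin\{2,\dots,2\kappa+1\}$. Take $\Delta=G(y,w)$, which has degree $n+\ell$. The weight of a monomial in $y$ and $w$ determines its $w$-part. So $\per_n(y)w^\sigma$ is a weight component of $\Delta$. Setting every $w_i$ to $1$ gives the permanent.
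\end{proof}

\subsection{From a Levi subgroup to the full group}

Put $r=2\kappa$ and $m=k-r\geq r+1$. Let $P\supseteq B$ be the group of block upper triangular matrices with $m$ diagonal blocks of size $1$ followed by one of size $r$. Write $\bar p$ for the block diagonal part of $p\in P$. These parts form the group $\bar P=(\bbC^\times)^m\times\GL_r$.

\begin{lemma}\label{lem:levi}
There is a $k\times k$ matrix $A$ of homogeneous metapolynomials of one degree less than $k^2$, computed by $O(k^6)$ gates, with the following properties.
\begin{enumerate}
\item On metapolynomials of a fixed degree, the linear map $F\mapsto F_A$ sends HWVs for $\bar P$ to HWVs for $\GL_k$. It sends distinct $\bar P$-isotypic components into distinct $\GL_k$-isotypic components, or to zero.
\item $A(h)$ depends only on $\He(h)$. If $\He(h)$ is diagonal and its first $m$ diagonal entries are nonzero, then $A(h)$ is a nonzero scalar matrix.
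\end{enumerate}
\end{lemma}
\begin{proof}
Put $Q=E_1\cdots E_m$. By \eqref{eq:He}, $Q(h\circ p)=\chi(p)Q(h)$ for $p\in P$, where $\chi$ is a monomial in $p_{11},\dots,p_{mm}$. Where $Q(h)\neq0$, there is a unique $u=u(h)\in P$ with $\bar u=I$ and
\[
(\He(h)u)_{ji}=0\qquad\text{for all }j\leq\min(i-1,m).
\]
Its $i$-th column, for $i\geq2$, solves a linear system with determinant $E_{\min(i-1,m)}$. Put $A=Qu$, which is polynomial of degree $\binom{m+1}2<k^2$. Part~2 is immediate, and the size bound follows from Cramer's rule as before.

The displayed zero pattern is preserved by left multiplication with $p^{\mathsf T}$ and by right multiplication with $\bar p$. So \eqref{eq:He} and uniqueness give $p\,u(h\circ p)=u(h)\bar p$. For $F$ of degree $\delta_0$ it follows that
\[
p(F_A)=\chi(p)^{\delta_0d}\,(\bar pF)_A\qquad(p\in P).
\]
Taking $p\in B$, a HWV for $\bar P$ of weight $\mu$ goes to a HWV of weight $\mu+\delta_0d\omega$, where $\omega$ is the exponent vector of $\chi$. Taking $p\in\bar P$, its translates go to multiples of translates of that HWV. An isotypic component is spanned by the translates of its HWVs, so part~1 follows.
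\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for the other projections]
Here $t=\kappa^2$. For $1\leq i,j\leq r$, let $Z_{ij}$ be the metavariable of $x_1^{d-3}x_{i+1}^2x_{m+j}$. An element $a$ of the factor $\GL_r$ of $\bar P$ fixes every $y_{ij}$ and sends the matrix $Z$ to $Za$.

\emph{Step 1: Cayley's operator.} Put $\Omega=\det(\partial/\partial Z_{ij})$. Among the polynomials of degree $re$ in $Z$, the $\GL_r$-isotypic component of type $\det^e$ is the line spanned by $\det(Z)^e$. On these polynomials $\Omega^e$ is a linear functional that transforms by $\det^e$, so it annihilates the other isotypic components. The number $\gamma_e=\Omega^e\det(Z)^e$ is positive, being a sum of squares of integer coefficients weighted by factorials. The projection onto this component is therefore
\begin{equation}\label{eq:omega}
F\longmapsto\gamma_e^{-1}(\Omega^eF)\det(Z)^e .
\end{equation}
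The same formula holds with coefficients in $\bbC[y]$.

\emph{Step 2: recovering the permanent.} Since $\kappa\geq2$, we have $t+1\leq\binom r2$. Let $w_0,\dots,w_t$ be distinct entries of $Z$ above the diagonal, and let $\tilde w_0,\dots,\tilde w_t$ be the entries in the transposed positions. Take $G$, $\sigma$ and $\ell$ from Lemma~\ref{lem:per}. For integers $e$ with $2\ell/r\leq e\leq\ell$ put
\[
F_e=\frac{(\tr Z)^{re-2\ell}}{(re-2\ell)!}\,G(y,w)\,\tilde w^\sigma .
\]
Let $Y$ be the matrix with zero diagonal and off-diagonal entries $\partial/\partial Z_{ij}$. Write $[\,\cdot\,]_{2\ell}$ for the part of degree $2\ell$ in the entries of $Y$. Each $\partial/\partial Z_{ii}$ acts on $F_e$ as the derivative with respect to $\tr Z$. Comparing degrees gives
\[
\Omega^eF_e=[\det(I+Y)^e]_{2\ell}\,\big(G\,\tilde w^\sigma\big)\in\bbC[y].
\]
The lowest degree part of $1-\det(I+Y)$ is $\sum_{i<j}Y_{ij}Y_{ji}$. Hence
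\[
\sum_{e=0}^\ell(-1)^e\binom\ell e[\det(I+Y)^e]_{2\ell}=\big[(1-\det(I+Y))^\ell\big]_{2\ell}=\Big(\sum_{i<j}Y_{ij}Y_{ji}\Big)^{\ell}.
\]
The terms with $re<2\ell$ are zero. When the right side is applied to $G\,\tilde w^\sigma$, only its term $\frac{\ell!}{\sigma!}\partial_w^\sigma\partial_{\tilde w}^\sigma$ contributes. Therefore
\[
\sum_{2\ell/r\leq e\leq\ell}(-1)^e\binom\ell e\,\Omega^eF_e=\ell!\,\sigma!\,\per_n(y).
\]
Let $\Gamma_e(y)$ be the component of weight $\nu$ of $\Omega^eF_e$. Taking components of weight $\nu$ shows that $\per_n$ is a linear combination of at most $\ell$ of the $\Gamma_e$. Fix $e$ with $\Gamma_e\neq0$ and $\cc(\Gamma_e)\geq\cc(\per_n)/\ell-1$.

\emph{Step 3: the metapolynomial.} Put $\Delta=(F_e)_A$, with $A$ from Lemma~\ref{lem:levi}. The degree of $F_e$ is $n+re$, which lies between $\ell$ and $k\ell$. Also $\cc(F_e)=O(n^2+\log k)=O(N)$. Lemma~\ref{lem:subst} gives $\ell\leq\delta\leq dk^3\ell$ and $\cc(\Delta)=O(dN^2)$.

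The metapolynomial $\det(Z)$ has a weight. So by \eqref{eq:omega}, $\Phi=\gamma_e^{-1}\Gamma_e(y)\det(Z)^e$ is a $\bar P$-isotypic component of $F_e$, and it is a HWV for $\bar P$. By Lemma~\ref{lem:levi}(1), $\Phi_A$ is an isotypic component of $\Delta$ and a HWV. It is therefore also the projection of $\Delta$ onto a highest weight space, which is a $T$-isotypic space.

Finally, restrict $\Phi_A$ to the affine space of forms
\[
h=x_1^{d-2}(x_1^2+\dots+x_m^2)+\sum_{i=1}^rx_1^{d-3}x_{i+1}^2x_{m+i}+\sum_{i,j}y_{ij}\,\alpha_i\alpha'_j .
\]
Only the first summand contributes to $\He(h)$. By Lemma~\ref{lem:levi}(2), $A(h)$ is a constant nonzero scalar matrix, and $Z(h)=I$. The restriction is thus a nonzero multiple of $\Gamma_e(y)$. Hence $\cc(\Phi_A)\geq\cc(\Gamma_e)\geq\cc(\per_n)/\delta-1$.
\end{proof}

\appendix
\section{Powers of quadratic forms}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
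Choose $g$ with $f\circ g=f_0:=(x_1^2+\dots+x_r^2)^{d/2}$. The leading $r\times r$ block of $\He(f_0)$ is $\diag(d(d-1),d,\dots,d)$. Define the $r\times r$ matrix $u(h)$ as in Step~2 of the proof of Theorem~\ref{thm:frame}, using the leading $r\times r$ block of $\He(h)$ in place of $M(h)$. Then $u(f_0)=I$. By \eqref{eq:He}, the identity \eqref{eq:u} holds with the leading blocks of $b$ and $\bar b$ as the outer factors.

For $2\leq i\leq r$ put $R_i=E_1E_{i-1}E_i/(d-1)$. The semi-invariant $R_i/E_i^2$ has weight $2(e_1-e_i)$ and takes the value $1$ at $f_0$. Put $Q=\prod_{i=2}^rE_{i-1}E_i$, which is a HWV of degree $r^2-1$ and some weight $\omega$. With new variables $z_2,\dots,z_r$, the matrix
\[
A(h,z)=\begin{pmatrix}Q\,u\,\diag(1,z_2/E_2,\dots,z_r/E_r)&0\\0&0\end{pmatrix}g^{-1}
\]
is polynomial in $h$ and $z$. Reduce $\Delta(h\circ A(h,z))$ modulo the relations $z_i^2=R_i$ to a polynomial that is multilinear in $z$, and let $H(h)$ be its constant term.

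The expansion in the proof of Lemma~\ref{lem:subst} shows that $H\in I_\Delta$. Giving $z_i$ degree $i$ shows that $H$ is homogeneous of degree $\delta(1+d(r^2-1))\leq\delta dk^3$.

Where $Q(h)\neq0$, the value $H(h)$ is the average of $\Delta(h\circ A(h,z))$ over the $2^{r-1}$ solutions of $z_i^2=R_i(h)$. Replacing $h$ by $h\circ b$ multiplies the two possible values of $z_i/E_i$ by $b_{11}/b_{ii}$. Matching the summands accordingly and using \eqref{eq:u}, we obtain $H(h\circ b)=b^{\delta d(\omega+e_1)}H(h)$. So $H$ is a HWV. At $f_0$ we have $z_i/E_i=\pm1$, and sign changes of the variables fix $f_0$. Every summand there equals $Q(f_0)^{\delta d}\Delta(f)$, so $H(f_0)\neq0$.

The minors do not involve $z$ and cost $O(r^6)=O(4^r)$ gates. By the construction in Lemma~\ref{lem:subst}, the rest of $\Delta(h\circ A(h,z))$ costs $O(sN+dN^2)$ gates. Represent the value of each of these gates by its $2^{r-1}$ coefficients modulo the relations. Once all squarefree products of the $R_i$ are computed, each operation costs $O(4^r)$ gates.
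\end{proof}

\begin{remark}
For $r\geq2$ there is no frame $A$ with $(f\circ g)\circ A(f\circ g)=f$, whatever $g$ is. So the hypothesis of Theorem~\ref{thm:main}(1) cannot be dropped by choosing a better frame. Suppose that $A$ were such a frame. Then $q\circ A(q^{d/2})$ would have rank $r$ for some quadratic form $q$ of rank $r$, and hence for a general one. Completing squares shows that a general $q$ is $B$-equivalent to $x_1^2+\dots+x_r^2$. By \eqref{eq:frame}, the first $r$ rows of $A(f_0)$ would then be nonzero. But $b=\diag(-1,1,\dots,1)$ fixes $f_0$, so $bA(f_0)=\pm A(f_0)$. This forces one of the first two rows to vanish.

The bound in Theorem~\ref{thm:main}(2) is still polynomial when $r=O(\log N)$, and in particular when $k\leq d$. The remaining range is open.
\end{remark}

\begin{thebibliography}{BDGIL25}

\bibitem[AF22]{AF22}
R.~Andrews and M.~A. Forbes.
Ideals, determinants, and straightening: proving and using lower bounds for polynomial ideals.
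In \emph{STOC 2022}, pages 389--402.

\bibitem[Ant26]{Ant26}
Claude (Anthropic).
VP $\neq$ VNP over every field. Preprint, 2026.

\bibitem[BDGIL25]{BDGIL25}
M.~van den Berg, P.~Dutta, F.~Gesmundo, C.~Ikenmeyer, and V.~Lysikov.
Algebraic metacomplexity and representation theory.
In \emph{CCC 2025}, LIPIcs 339, article 26. Numbering as in arXiv:2411.03444.

\bibitem[BDI21]{BDI21}
M.~Bl\"aser, J.~D\"orfler, and C.~Ikenmeyer.
On the complexity of evaluating highest weight vectors.
In \emph{CCC 2021}, LIPIcs 200, article 29.

\bibitem[Ber84]{Ber84}
S.~J. Berkowitz.
On computing the determinant in small parallel time using a small number of processors.
\emph{Inform. Process. Lett.}, 18:147--150, 1984.

\bibitem[DG26]{DG26}
A.~Dey and Z.~Guo.
Debordering closure results in determinantal and Pfaffian ideals.
In \emph{ITCS 2026}, LIPIcs 362, article 49. arXiv:2511.16492.

\bibitem[Eis95]{Eis95}
D.~Eisenbud.
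\emph{Commutative Algebra with a View Toward Algebraic Geometry}. Springer, 1995.

\bibitem[Fl{\o}99]{Flo99}
G.~Fl{\o}ystad.
A property deducible from the generic initial ideal.
\emph{J. Pure Appl. Algebra}, 136:127--140, 1999.

\bibitem[FO99]{FO99}
M.~Fels and P.~J. Olver.
Moving coframes II. Regularization and theoretical foundations.
\emph{Acta Appl. Math.}, 55:127--208, 1999.

\bibitem[FSV18]{FSV18}
M.~A. Forbes, A.~Shpilka, and B.~L. Volk.
Succinct hitting sets and barriers to proving lower bounds for algebraic circuits.
\emph{Theory of Computing}, 14:1--45, 2018.

\bibitem[GIM+20]{GIM20}
A.~Garg, C.~Ikenmeyer, V.~Makam, R.~Oliveira, M.~Walter, and A.~Wigderson.
Search problems in algebraic complexity, GCT, and hardness of generators for invariant rings.
In \emph{CCC 2020}.

\bibitem[GKSS17]{GKSS17}
J.~A. Grochow, M.~Kumar, M.~Saks, and S.~Saraf.
Towards an algebraic natural proofs barrier via polynomial identity testing.
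arXiv:1701.01717, 2017.

\bibitem[Gre80]{Gre80}
J.~A. Green.
\emph{Polynomial Representations of $\GL_n$}. Lecture Notes in Mathematics 830, Springer, 1980.

\bibitem[Gro15]{Gro15}
J.~A. Grochow.
Unifying known lower bounds via geometric complexity theory.
\emph{Comput. Complexity}, 24:393--475, 2015.

\bibitem[HK07]{HK07}
E.~Hubert and I.~A. Kogan.
Rational invariants of a group action. Construction and rewriting.
\emph{J. Symbolic Comput.}, 42:203--217, 2007.

\bibitem[Jou83]{Jou83}
J.-P. Jouanolou.
\emph{Th\'eor\`emes de Bertini et applications}. Birkh\"auser, 1983.

\bibitem[KS01]{KS01}
A.~R. Klivans and D.~Spielman.
Randomness efficient identity testing of multivariate polynomials.
In \emph{STOC 2001}, pages 216--223.

\bibitem[Ope26]{Ope26}
OpenAI.
Circuit lower bounds for Hamiltonian cycle and the permanent. Preprint, November 2026.

\bibitem[Val79]{Val79}
L.~G. Valiant.
Completeness classes in algebra.
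In \emph{STOC 1979}, pages 249--261.

\end{thebibliography}
\end{document}
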